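\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Optimal transmission of quantum information through\\
many mutually unbiased measurements in superposed causal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two mutually unbiased measurements in a quantum switch are known to let some
information about the input survive. We find the exact limit of this effect for
arbitrarily many measurements and arbitrary superpositions of their orders. The
limit is a single channel, fixed by the symmetries of the measurement bases. It
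is noiseless precisely when every nontrivial symmetry is traceless. In that
case, $N$ measurements transmit a $d$-dimensional system, without
postselection, with an infidelity of order $d^2/N^2$ for large $N$, and this
order is optimal. Two suitable bases suffice for a qubit, and in every
dimension that is not a prime power. In dimensions three and five, no set of
mutually unbiased bases does.
\end{abstract}

\maketitle

\noindent\emph{Introduction.--}
In a quantum circuit, the order of the operations is decided in advance. The
quantum switch \cite{Chiribella13} hands this decision to a control system, so
that different orders can interfere. The interference can carry information
through noise that blocks it in every definite order. Two completely
depolarizing channels in a switch transmit classical information
\cite{Ebler18}, and two complementary dephasing channels transmit a qubit
intact with a nonzero, heralded probability \cite{Salek18}. Gupta and Sen
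\cite{Gupta19} considered two measurements in mutually unbiased bases (MUBs),
and found, for a qubit and in other small dimensions, that the joint output of
control and system still depends on the input. The switch of two measurements
was later used to quantify their incompatibility \cite{Gao23}. Chiribella
\emph{et al.} \cite{Banik21} obtained perfect deterministic transmission from
two copies of a particular zero-capacity qubit channel. They proved that this
has no analogue with two copies in higher dimensions, and left open what more
channels can do. Switches of more channels give further gains
\cite{Procopio19,Sazim21,Wilson21,Wu24}. In particular, the cyclic orders of
$N$ completely depolarizing channels transmit a $d$-dimensional system with an
error of order $1/N$, in a heralded event whose probability tends to $1/d^2$
\cite{Wilson21}. Nested switches turn qubit Pauli channels into noiseless ones,
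again probabilistically \cite{Kechrimparis25}. See Ref.~\cite{Review26} for a
recent review.

In this paper, we determine how much quantum information mutually unbiased
measurements can transmit when both their number $N$ and the superposition of
their orders are free. Every definite order outputs white noise, no outcome is
read, and nothing is done between the measurements. We show that all such
switches are post-processings of one channel, which depends only on the
symmetry group of the bases, and that this channel is attained as
$N\to\infty$. This gives a necessary and sufficient condition for the
transmission to become perfect and deterministic. When it holds, the smallest
infidelity is of order $d^2/N^2$ for large $N$. We first state the results and
describe the qubit case. We then prove the estimates in all dimensions, and
evaluate the limit for several families of bases.

\noindent\emph{Many measurements and a quantum switch.--}
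Consider $k\geq2$ orthonormal bases $\{\ket{\beta,i}\}_i$, $\beta=1,\dots,k$,
of $\mathbb{C}^d$, $d\geq2$, with projectors $P^\beta_i$. Two bases are
unbiased if all overlaps between them have modulus $1/\sqrt d$. Our main
interest is in MUBs, for which every pair is unbiased. Unless stated otherwise,
however, we only assume that basis $1$ is unbiased to each of the others.

There are $N$ devices, of which $n_\beta\geq1$ measure in basis $\beta$. Let
$s=(s_1,\dots,s_N)$ list their outcomes, and let $K^\alpha_s$ be the product of
the corresponding projectors in the order $\alpha$. We admit only orders in
which some two consecutive measurements are unbiased. For MUBs this is no
restriction. Each admitted order erases the input:
\begin{equation}
\label{eq:erase}
\sum_s K^\alpha_s\, Y K^{\alpha\dagger}_s=\Tr(Y)\,I/d
\quad\text{for every operator }Y.
\end{equation}
The control is prepared in the state $\sum_\alpha\sqrt{p_\alpha}\ket\alpha$,
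independently of the input. As in Ref.~\cite{Gupta19}, the output consists of
the control and the system, and is given by
\begin{equation}
\label{eq:switch}
\cS(\rho)=\sum_s\mathcal{W}_s\rho\mathcal{W}_s^\dagger,\qquad
\mathcal{W}_s=\sum_\alpha\sqrt{p_\alpha}\ket\alpha\otimes K^\alpha_s .
\end{equation}
Any other control state arises from one of these through a channel whose Kraus
operators are diagonal in the orders. That channel can be postponed to the
output, so other control states give nothing more. The complementary channel
of $\cS$ describes the records left in the devices:
\begin{equation}
\label{eq:records}
\widehat\cS(\rho)=\sum_\alpha p_\alpha\sum_{s,s'}
\Tr\big(K^\alpha_s\rho K^{\alpha\dagger}_{s'}\big)\ket{s}\bra{s'} .
\end{equation}
The input may be entangled with a $d$-dimensional reference, in which case
traces such as this one are taken over the system alone.

For two channels $\mathcal{A}$ and $\mathcal{B}$, let
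$F(\mathcal{A},\mathcal{B})$ be the fidelity
$\|\sqrt{\rho_{\mathcal A}}\sqrt{\rho_{\mathcal B}}\|_1^2$ of their outputs,
minimized over pure inputs of system and reference. Then $\delta=\sqrt{1-F}$ is
a metric, and
$\frac12\|\mathcal{A}-\mathcal{B}\|_\diamond\leq
\delta(\mathcal{A},\mathcal{B})\leq\|\mathcal{A}-\mathcal{B}\|_\diamond^{1/2}$
\cite{Gilchrist05}. We use Theorem 1 of B\'eny and Oreshkov \cite{Beny10},
which states that
\begin{equation}
\label{eq:BO}
\min_{\cD}\delta(\cD\circ\mathcal{A},\mathcal{B})
=\min_{\cD'}\delta(\widehat{\mathcal{A}},\cD'\circ\widehat{\mathcal{B}}),
\end{equation}
where hats denote complementary channels and the minima are over channels. For
$\mathcal{B}=\id$, the channel $\cD'\circ\widehat{\mathcal{B}}$ has a constant
output. Our figure of merit, $F_N$, is the maximum of $F(\cD\circ\cS,\id)$ over
the numbers $n_\beta$ with sum $N$, the weights $p_\alpha$, and the
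trace-preserving decoders $\cD$.

A few orders cannot give a high fidelity. If $J$ of the weights are nonzero,
the Cauchy--Schwarz inequality and Eq.~(\ref{eq:erase}) show that $\cS$ is at
most $J$ times a constant channel, in the completely positive order. A
maximally entangled input then gives $F(\cD\circ\cS,\id)\leq J/d^2$. The switch
of Ref.~\cite{Gupta19} has $J=2$, and so never exceeds the value $1/d$ obtained
by measuring and re-preparing the input.

\noindent\emph{Symmetries of the bases and the limiting channel.--}
A \emph{relabeling} $\sigma=(\sigma_1,\dots,\sigma_k)$ consists of one
permutation of the outcomes for each basis. It acts on the records by
$R_\sigma\ket s=\ket{\sigma s}$. We call a relabeling $g$ a \emph{symmetry} if
some unitary $U_g$ satisfies
$U_gP^\beta_iU_g^\dagger=P^\beta_{g_\beta(i)}$ for all $\beta$ and $i$. An
operator diagonal in two unbiased bases is a multiple of $I$, so $U_g$ is
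unique up to a phase. The symmetries form a finite group $G$. With
$\ket\Phi=\sum_i\ket{ii}/\sqrt d$ and $\ket{\Phi_g}=(U_g\otimes I)\ket\Phi$,
define
\begin{equation}
\label{eq:C}
\cC(\rho)=\frac1{|G|}\sum_{g\in G}
U_g^\dagger\rho\,U_g\otimes\ket{\Phi_g}\bra{\Phi_g}.
\end{equation}
This channel applies a random symmetry, and gives the receiver one maximally
entangled state as a hint about which one it was. We prove three statements.
\begin{itemize}
\item[(I)] For every $N$ and every switch $\cS$, there is a channel $\cD$ with
$\cS=\cD\circ\cC$.
\item[(II)] For every $N$ above a threshold that depends on the bases, there
are a switch $\cS$ of $N$ measurements and a channel $\cD$ with
\begin{equation}
\label{eq:upper}
\delta(\cD\circ\cS,\cC)\leq 510\,\frac dN .
\end{equation}
\item[(III)] For MUBs and every $N$,
\begin{equation}
\label{eq:lower}
\sqrt{1-F_N}\geq\frac{d-1}{8N+4kd}.
\end{equation}
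\end{itemize}

To prove (I), note that a channel complementary to $\cC$ is
\begin{equation}
\label{eq:Chat}
\widehat\cC(\rho)=\frac1{d|G|}\sum_{g,h\in G}
\Tr(U_g^\dagger\rho\,U_h)\Tr(U_h^\dagger U_g)\ket g\bra h .
\end{equation}
Apply the isometry $|G|^{-1/2}\sum_gR_g^\dagger\otimes\ket g$ to the records,
and keep only the new register. Since
$K^\alpha_{gs}=U_gK^\alpha_sU_g^\dagger$, the $(g,h)$ entry of the resulting
state is
\begin{equation}
\frac1{|G|}\sum_s\bra{gs}\widehat\cS(\rho)\ket{hs}
=\frac1{|G|}\sum_{\alpha,s}p_\alpha
\Tr\big(U_gK^\alpha_sU_g^\dagger\rho\,U_hK_s^{\alpha\dagger}U_h^\dagger\big).
\end{equation}
By Eq.~(\ref{eq:erase}), this is the $(g,h)$ entry of $\widehat\cC(\rho)$.
Hence $\widehat\cC$ is a post-processing of $\widehat\cS$, and
Eq.~(\ref{eq:BO}), with $\mathcal{A}=\cC$ and $\mathcal{B}=\cS$, gives (I).

Together, (I) and (II) show that $F_N$ is bounded by, and converges to,
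$F_\infty=\max_\cD F(\cD\circ\cC,\id)$. In the same way, the best classical,
private, and quantum capacities of the switch are bounded by, and converge to,
those of $\cC$. Indeed, these capacities cannot grow under post-processing, and
are continuous in the diamond norm at fixed output dimension \cite{Leung09}.
Moreover,
\begin{equation}
\label{eq:criterion}
F_\infty=1\quad\Longleftrightarrow\quad
\Tr U_g=0\ \text{ for every symmetry }g\neq1 .
\end{equation}
If the traces vanish, the states $\ket{\Phi_g}$ are orthonormal, so the
receiver can read $g$ and undo it. If $\Tr U_h\neq0$ for some $h\neq1$, the
$(1,h)$ entry in Eq.~(\ref{eq:Chat}) depends on $\rho$, and Eq.~(\ref{eq:BO})
gives $F_\infty<1$. For MUBs that satisfy (\ref{eq:criterion}), statements (II)
and (III) place $N^2(1-F_N)/d^2$ between two positive absolute constants for
all large $N$.

\noindent\emph{Mutually unbiased measurements on a qubit.--}
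Take the eigenbases of the Pauli matrices $Z$ and $X$. There are four
relabelings, and they are implemented by $I$, $X$, $Z$, and $XZ$. The last
three are traceless, and so, for all large $N$,
\begin{equation}
\frac1{64(N+2)^2}\leq1-F_N\leq\Big(\frac{1020}N\Big)^2 .
\end{equation}
The same two measurements that give a fidelity of at most $1/2$ when used once
each therefore give an asymptotically noiseless qubit channel when used many
times.

The idea behind this, which the proof below makes precise, is as follows.
Devices of the same basis are shuffled coherently, so that the records do not
show which device acted first. Little then remains in the records except the
number of times each outcome occurred. The input affects these counts only
through the outcome of the opening run of $Z$ measurements. We keep this run
short, and hide its contribution behind later runs whose lengths are uncertain
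by an amount of order $N$.

Several ingredients are borrowed. Superposed permutations of identical
channels are used to simulate random dilations in
Refs.~\cite{Girardi25,Yoshida25}. The sine profile that we give to the run
lengths is that of optimal phase estimation \cite{Buzek99}. Hiding a conserved
count in a broad distribution, and bounding the error by the range of that
count, are familiar from covariant codes \cite{Faist20,Woods20}. Detecting a
symmetry through a transfer operator is standard for matrix product states
\cite{Perez08}.

\noindent\emph{A superposition of orders that attains the limit.--}
We now prove (II) in any dimension. The bases are fixed and $N\to\infty$.
Implied constants may depend on the bases, but not on the input, and
``negligible'' means smaller than every inverse power of $N$. Set
\begin{equation}
L=\lceil\ln^2N\rceil,\qquad w=\lfloor N^{9/10}\rfloor,\qquad
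M_t=\Big\lfloor\frac{Nd}{2(t+d)^2}\Big\rfloor\quad(t=1,\dots,L),
\end{equation}
so that $\sum_tM_t\leq N/2$ and $M_L\to\infty$. A \emph{run} is a maximal
sequence of consecutive measurements in one basis. A \emph{block} consists of
$2k$ runs in the bases
\begin{equation}
\label{eq:block}
2,1,\quad 2,1,\quad 3,1,\quad\dots,\quad k,1 .
\end{equation}
Each of our orders consists of an opening run of five measurements in basis
$1$, then $L+1$ blocks, then one run in basis $2$, and finally a closing run of
five measurements in basis $1$. Consecutive runs are always unbiased.

All the $\nu=2k(L+1)+1$ inner runs have length $w$, except that the last run of
block $t$ has length $w+u_t$. The numbers $u=(u_1,\dots,u_L)$ are drawn
independently, with probabilities
\begin{equation}
\label{eq:sine}
\mu_t(u_t)=\frac2{M_t}\sin^2\frac{\pi u_t}{M_t},\qquad u_t=0,1,\dots,M_t .
\end{equation}
We call these $L$ runs \emph{adjustable}. The number $u_{L+1}$ is chosen to
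make the total length $N$. It is positive for large $N$, since $\nu w=o(N)$.
The numbers $n_\beta$ do not depend on $u$. Finally, the devices of each basis
are assigned to the positions of that basis uniformly at random. This defines
the weights $p_\alpha$.

A product of projectors vanishes unless the outcomes are constant along each
run. A \emph{history} $x=(a,y,b)$ lists the outcome $a$ of the opening run, the
outcomes $y$ of the inner runs, and the outcome $b$ of the closing run. Writing
$\ket a$ for $\ket{1,a}$, its Kraus operator is
\begin{equation}
\label{eq:Kx}
K_x=d^{-(\nu+1)/2}e^{\iota\gamma(x)}\ket b\bra a ,
\end{equation}
with $\iota=\sqrt{-1}$ and a real $\gamma(x)$. Thus $y$ is uniformly
distributed for every input, and
$\|\Tr(K_x\rho K_{x'}^\dagger)\|_1\leq d^{-\nu-1}$. Let $\ket{x,u}$ be the
string of records for one fixed assignment of the devices. Let $\cT$ be the
average of the conjugations by all permutations of the devices that preserve
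their bases. Equation (\ref{eq:records}) becomes
\begin{equation}
\label{eq:sum}
\widehat\cS(\rho)=\mathbb{E}_u\sum_{x,x'}\Tr(K_x\rho K_{x'}^\dagger)\,
\cT\big(\ket{x,u}\bra{x',u}\big).
\end{equation}
Let $m(x,u)=(m^\beta_i)$ count the devices of basis $\beta$ that have outcome
$i$, and let $\tau_m$ be the uniform mixture of the strings with counts $m$.
Relabelings commute with these permutations, so that
\begin{equation}
\label{eq:types}
\cT\big(\ket{\sigma x,u}\bra{\sigma'x,u}\big)
=R_\sigma\,\tau_{m(x,u)}R_{\sigma'}^\dagger .
\end{equation}

We call $y$, and also $x$, \emph{complete} if every outcome of every basis
occurs in an inner run, and every outcome of basis $1$ occurs in an adjustable
run. Completeness is preserved by relabelings. The fraction $\eta$ of
incomplete $y$ is at most $kd(1-1/d)^L$, which is negligible.

\noindent\emph{Coherences between the records.--}
We first show that only pairs of histories related by a relabeling matter in
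Eq.~(\ref{eq:sum}). For a pure input $\ket\psi$, deleting the incomplete
histories changes the unit vector $\sum_xK_x\ket\psi\otimes\ket{x,u}$ by
$\sqrt\eta$ in norm. We may therefore take $x$ and $x'$ to be complete, at a
cost of at most $2\sqrt\eta$ in trace norm.

Suppose that two runs of the same basis, of lengths $\ell$ and $\ell'$, have
equal outcomes in $x$ and different outcomes in $x'$. The symmetrizer $\Sigma$
of these $\ell+\ell'$ devices fixes $\ket{x,u}$, and
$\cT(\Sigma Y)=\cT(Y\Sigma)$ for every $Y$. Hence
\begin{equation}
\label{eq:binom}
\big\|\cT\big(\ket{x,u}\bra{x',u}\big)\big\|_1
\leq\big\|\Sigma\ket{x',u}\big\|=\binom{\ell+\ell'}{\ell}^{-1/2}.
\end{equation}
If no two \emph{inner} runs have this property, then, for each basis, the
outcomes in $y'$ are a function of those in $y$. By completeness this function
is a bijection, so that $y'=\sigma y$ for a relabeling $\sigma$. There are thus
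two ways in which $x'$ can fail to be a relabeling of $x$.

In the first, $y'$ is not a relabeling of $y$. Then Eq.~(\ref{eq:binom})
applies with $\ell,\ell'\geq w$. There are at most $d^{2\nu+4}$ such pairs, and
they contribute at most $d^{\nu+3}2^{-w/2}$, which is negligible. In the
second, $y'=\sigma y$, but $a'\neq\sigma_1(a)$ or $b'\neq\sigma_1(b)$. By
completeness, Eq.~(\ref{eq:binom}) then applies to an outer run and an inner
one, with $\ell=5$ and $\ell'\geq w$. There are at most $(d!)^kd^{\nu+4}$ such
pairs, and they contribute at most $(d!)^kd^3(120/w^5)^{1/2}=O(N^{-9/4})$.

For a complete $x$, the histories $\sigma x$ are all distinct. Using
Eq.~(\ref{eq:types}), we obtain, in trace norm,
\begin{equation}
\label{eq:B}
\widehat\cS(\rho)=\sum_\sigma B_\sigma R_\sigma^\dagger+O(N^{-9/4}),\qquad
B_\sigma=\mathbb{E}_u\sum_{x\ \mathrm{complete}}
\Tr(K_x\rho K_{\sigma x}^\dagger)\,\tau_{m(x,u)} .
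\end{equation}

We next show that $B_\sigma$ is negligible if $\sigma\notin G$. Restoring the
incomplete histories changes $B_\sigma$ by at most $d\eta$. There are at most
$(N+1)^{kd}$ count vectors, and the coefficient of each $\tau_m$ can be
extracted by Fourier inversion. Therefore,
\begin{equation}
\label{eq:fourier}
\|B_\sigma\|_1\leq d\eta+(N+1)^{kd}\max_{\theta,u}
\Big\|\sum_xe^{\iota\theta\cdot m(x,u)}K_x\rho K_{\sigma x}^\dagger\Big\|_1 ,
\end{equation}
with $\theta\in\mathbb{R}^{kd}$. The sum over $x$ is a composition of maps
applied to $\rho$, one for each run. A run of length $\ell$ in basis $\beta$
contributes
\begin{equation}
Y\mapsto D_\beta^{\,\ell}\sum_iP^\beta_i\,YP^\beta_{\sigma_\beta(i)},\qquad
D_\beta=\sum_ie^{\iota\theta^\beta_i}P^\beta_i .
\end{equation}
In the Hilbert--Schmidt inner product, this is the orthogonal projection onto
$\cV_\beta=\mathrm{span}\{\ket{\beta,i}\bra{\beta,\sigma_\beta(i)}\}_i$,
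followed by a unitary map that preserves $\cV_\beta$. The map of a block thus
has norm at most one.

Suppose that this norm equals one. Some nonzero operator then passes through
the block without being shortened by any projection. The operator handed on
between two consecutive runs, in bases $1$ and $\beta$, must then lie in
$\cV_1\cap\cV_\beta$. For $Y,Y'\in\cV_1\cap\cV_\beta$, the product
$Y'Y^\dagger$ is diagonal in two unbiased bases, and so is a multiple of $I$.
Each of these intersections is therefore spanned by a single unitary. The
second run in (\ref{eq:block}) takes a nonzero element of $\cV_1\cap\cV_2$ to
another one, which forces $D_1^{\,w}$ to be a multiple of $I$. So every run in
basis $1$, before the last, changes the operator only by a phase. The same is
true of every run in a basis $\beta\geq2$, after the first, because both its
input and its output lie in $\cV_1\cap\cV_\beta$. A single unitary $Y$
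therefore lies in all the $\cV_\beta$. It satisfies
$Y^\dagger P^\beta_iY=P^\beta_{\sigma_\beta(i)}$, and so $\sigma\in G$.

For $\sigma\notin G$, the norm of a block is thus less than one. It does not
depend on the length of the last run, and is a continuous function of the
diagonal unitaries $D_\beta^{\,w}$. These range over a compact set that is
independent of $N$, so the norm is at most a constant $\kappa<1$. The reference
does not change this norm, and $\|\cdot\|_1\leq d\|\cdot\|_2$ on system and
reference. The last term in Eq.~(\ref{eq:fourier}) is hence at most
$(N+1)^{kd}d\kappa^L$, which is negligible.

\noindent\emph{Hiding the first and last outcomes.--}
Only the symmetries now remain in Eq.~(\ref{eq:B}). Define
\begin{align}
\widehat\cC_{ab}(\rho)&=\frac1{d|G|}\sum_{g,h\in G}
\bra aU_g^\dagger\rho\,U_h\ket a\,\bra bU_h^\dagger U_g\ket b\;\ket g\bra h,\\
\Lambda_m(\ket g\bra h)&=R_g\tau_mR_h^\dagger .
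\end{align}
The map $\widehat\cC_{ab}$ is completely positive, since it applies
$(d|G|)^{-1/2}\sum_gU_g\ket b\bra aU_g^\dagger\otimes\ket g$ and discards the
system. Also, $\sum_{a,b}\widehat\cC_{ab}=\widehat\cC$. If all the counts in
$m$ are positive, then $\ket g\mapsto\ket{gs}$ is an isometry for every string
$s$ with these counts. The map $\Lambda_m$ is the average of these isometric
channels, and so is a channel.

Since the set of complete histories is invariant under $G$, the sum over the
pairs $(x,gx)$ equals $|G|^{-1}$ times the sum over the pairs $(gx,hx)$, with
$g,h\in G$. Equations (\ref{eq:Kx}) and (\ref{eq:types}), with
$K_{gx}=U_gK_xU_g^\dagger$, then give
\begin{equation}
\label{eq:E}
\sum_{g\in G}B_gR_g^\dagger=(1-\eta)\,\mathcal{E}(\rho),\qquad
\mathcal{E}=\sum_{a,b,m}q_{ab}(m)\,\Lambda_m\circ\widehat\cC_{ab}.
\end{equation}
Here $q_{ab}$ is the distribution of $m((a,y,b),u)$, when $y$ is uniform among
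the complete sequences and $u$ is drawn from Eq.~(\ref{eq:sine}). The map
$\mathcal{E}$ is a channel, and we have shown that
$\|\widehat\cS-\mathcal{E}\|_\diamond=O(N^{-9/4})$. Consequently,
\begin{equation}
\label{eq:SE}
\delta(\widehat\cS,\mathcal{E})=O(N^{-9/8}).
\end{equation}

It remains to remove the dependence of $q_{ab}$ on $a$ and $b$. Let $m_0(y,u)$
be the count vector obtained by deleting the two outer runs and adding their
ten devices to the last run of block $L+1$. It is an affine function of $u$,
which we extend to all of $\mathbb{Z}^L$. Let $q$ be its distribution, with $y$
and $u$ drawn as above. Let $t_a$ be the first block whose adjustable run has
outcome $a$, and let $e_t$ be the unit vectors of $\mathbb{Z}^L$. Increasing
$u_t$ moves devices from block $L+1$ to block $t$, so that
\begin{equation}
m\big((a,y,b),u\big)=m_0\big(y,\,u+5e_{t_a}+5e_{t_b}\big).
\end{equation}
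Equation (\ref{eq:sine}) gives
$\sum_j\sqrt{\mu_t(j)\mu_t(j+1)}=\cos(\pi/M_t)$. A shift by $e_t$ therefore
moves the unit vector $\bigotimes_t\sqrt{\mu_t}$ by at most $\pi/M_t$. For a
given $y$, the shift by $5e_{t_a}+5e_{t_b}$ moves it by at most
$5\pi(M_{t_a}^{-1}+M_{t_b}^{-1})$. The overlap of the square roots of two
distributions cannot decrease under the map $(y,u)\mapsto m_0(y,u)$. Hence
\begin{equation}
\label{eq:overlap}
\sum_m\sqrt{q_{ab}(m)\,q(m)}\geq
1-25\pi^2\,\mathbb{E}_y\big(M_{t_a}^{-2}+M_{t_b}^{-2}\big).
\end{equation}
The probability that $t_a=t$ is at most $(1-\eta)^{-1}d^{-1}(1-1/d)^{t-1}$. The
$j$th moment of the geometric distribution with mean $d$ is at most $j!\,d^j$,
and $\sum_{j=0}^4\binom4jj!=65$. It follows that
\begin{equation}
\label{eq:moment}
\mathbb{E}_yM_{t_a}^{-2}\leq\frac{4+o(1)}{N^2d^2}\,\mathbb{E}_y(t_a+d)^4
\leq\big(260+o(1)\big)\frac{d^2}{N^2},
\end{equation}
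and likewise for $t_b$.

Replacing $q_{ab}$ by $q$ in $\mathcal{E}$ yields $\Lambda\circ\widehat\cC$,
with the channel $\Lambda=\sum_mq(m)\Lambda_m$. For any input, the outputs of
$\mathcal{E}$ and $\Lambda\circ\widehat\cC$ are mixtures of the same states,
with weights $r_{ab}q_{ab}(m)$ and $r_{ab}q(m)$, where $r_{ab}$ is the trace of
$\widehat\cC_{ab}(\rho)$. By monotonicity, the square root of their fidelity is
at least the smallest of the overlaps (\ref{eq:overlap}). With
Eqs.~(\ref{eq:SE}) and (\ref{eq:moment}), this gives
\begin{equation}
\delta(\widehat\cS,\Lambda\circ\widehat\cC)
\leq\big(\pi\sqrt{26000}+o(1)\big)\frac dN .
\end{equation}
Since $\pi\sqrt{26000}<510$, Eq.~(\ref{eq:BO}) proves (II).

\noindent\emph{A lower bound on the error.--}
To prove (III), consider any switch of measurements in MUBs. Let
$\hat m^\beta_i$ be the observable on the records that counts the devices of
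basis $\beta$ with outcome $i$. Put $c_\beta=\lceil2n_\beta/d\rceil$ and
$\phi_\beta(j)=\min(j,c_\beta)$. On the reference and the records, define
\begin{equation}
\Omega=\sum_\beta\Omega_\beta,\qquad
\Omega_\beta=\sum_i\big(P^\beta_i-I/d\big)^T\otimes\phi_\beta(\hat m^\beta_i).
\end{equation}
Each eigenvalue of $\Omega_\beta$ is a difference of two numbers in
$[0,c_\beta]$, so that $\|\Omega\|\leq2N/d+k$. Take $\ket\Phi$ as the input.
The mean of $\Omega$ vanishes for every constant channel. For the records
$\widehat\cS_\alpha$ of a definite order $\alpha$,
\begin{equation}
\langle\Omega_\beta\rangle=\frac1d\sum_i
\Tr\Big[\widehat\cS_\alpha\big(P^\beta_i-I/d\big)\,
\phi_\beta(\hat m^\beta_i)\Big].
\end{equation}
If the order does not begin with basis $\beta$, the inputs $P^\beta_i$ and
$I/d$ give the same statistics of outcomes, and this mean is zero. Suppose that
it begins with a run of length $\ell\geq1$ in basis $\beta$. The outcomes of
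the later runs are independent of that of the first. If $m'_i$ are their counts
in basis $\beta$, then
\begin{equation}
\langle\Omega_\beta\rangle=\Big(1-\frac1d\Big)\frac1d\sum_i
\mathbb{E}\big[\phi_\beta(m'_i+\ell)-\phi_\beta(m'_i)\big]
\geq\frac12\Big(1-\frac1d\Big).
\end{equation}
The inequality holds because at most $n_\beta/c_\beta\leq d/2$ of the $m'_i$
can reach $c_\beta$, and each of the others contributes at least one.

By Eq.~(\ref{eq:records}), $\widehat\cS=\sum_\alpha p_\alpha\widehat\cS_\alpha$,
so $\langle\Omega\rangle\geq(d-1)/2d$ for the switch as well. The distance
$\delta$ of $\widehat\cS$ from any constant channel is therefore at least
$\langle\Omega\rangle/(2\|\Omega\|)\geq(d-1)/(8N+4kd)$. Equation (\ref{eq:BO})
now gives (III).

\noindent\emph{Fourier pairs for qudits.--}
We now evaluate the limit for the computational basis and its Fourier
transform, whose overlaps are $\omega^{ij}/\sqrt d$, with
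$\omega=e^{2\pi\iota/d}$ and $i,j\in\mathbb{Z}_d$. Let $X\ket j=\ket{j+1}$,
$Z\ket j=\omega^j\ket j$, and $W_v=X^{v_1}Z^{v_2}$. For $c$ invertible modulo
$d$, let $A_c\ket j=\ket{cj}$. The symmetries are known to be the products
$W_vA_c$ (see, e.g., Refs.~\cite{Tadej13,Ostergard26}). To see this, compose a
symmetry with a suitable $W_v$, so that it fixes the label $0$ in both bases.
As the overlaps with $i=0$ or $j=0$ are all equal, it then gives the same phase
to all $2d$ vectors. So $\sigma_1(i)\sigma_2(j)=ij$ modulo $d$, which forces
$\sigma_1(i)=ci$.

Number the three output qudits in Eq.~(\ref{eq:C}) from left to right. The
teleportation identity \cite{Bennett93} gives
\begin{equation}
U_g^\dagger\ket\psi_1\ket{\Phi_g}_{23}
=\frac1d\sum_v\big[(U_g^\dagger W_vU_g\otimes I)\ket\Phi\big]_{13}\;
W_v^\dagger\ket\psi_2 .
\end{equation}
Averaging over the operators $W_{v'}$ in $G$ removes the coherences between
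different $v$. Averaging over the $A_c$ spreads the Bell state uniformly over
the orbit $[v]=\{(cv_1,c^{-1}v_2)\}_c$. Hence
\begin{equation}
\label{eq:weyl}
\cC(\rho)=\frac1{d^2}\sum_vW_v^\dagger\rho\,W_v\otimes\xi_{[v]},
\end{equation}
where the states $\xi_{[v]}$ of different orbits are orthogonal. The limit is
teleportation in which the receiver learns only the orbit of the Bell outcome.

Correcting one error in each orbit gives a fidelity of at least $1/d^2$ times
the number of orbits. No decoder does better on the input $\ket\Phi$. Indeed,
the Bell projectors of one orbit sum to at most the identity, and
$\bra\Phi(\cD\otimes\id)(I\otimes I)\ket\Phi=1$ for every channel $\cD$ on the
qudit. Counting the orbits by Burnside's lemma, we find
\begin{equation}
F_\infty=\frac1{d^2\varphi(d)}\sum_{c}\gcd(c-1,d)^2,
\end{equation}
where $\varphi(d)$ is the number of invertible $c$. For prime $d$, this is
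$F_\infty=(d+2)/d^2$. The quantum capacity $Q$ is at least the coherent
information of the maximally mixed input \cite{Devetak05}, so that
\begin{equation}
\label{eq:Q}
Q(\cC)\geq\log_2d-\frac1{d^2}\sum_v\log_2\big|[v]\big|
\geq\log_2\frac d{\varphi(d)}>0 .
\end{equation}
In every dimension, sufficiently many measurements in the Fourier pair thus
have a positive unassisted quantum capacity.

Let $d$ be an odd prime, and add one or more of the other standard MUBs
\cite{Wootters89,Bandyopadhyay02}, namely the eigenbases of $XZ^t$ with
$t\neq0$. All the $W_v$ remain symmetries. The operator $A_c$ remains one
exactly when $X^cZ^{t/c}$ commutes with $XZ^t$, that is, when $c=\pm1$.
Equation (\ref{eq:weyl}) then holds with $[v]=\{v,-v\}$. Each branch is a
mixture of at most two unitaries, and so is a dephasing channel up to a
unitary. The channel $\cC$ is therefore degradable, and $Q$ is the maximum of
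its coherent information \cite{DevetakShor05}. This is concave and invariant
under the $W_v$, so the first inequality in (\ref{eq:Q}) is an equality. We
obtain
\begin{equation}
\label{eq:three}
F_\infty=\frac{d^2+1}{2d^2},\qquad Q(\cC)=\log_2d-1+\frac1{d^2}.
\end{equation}
With three standard bases, less than one qubit of capacity is lost, and further
standard bases do not help.

In dimensions three and five, every set of two or more MUBs is equivalent to a
set of standard ones that contains the Fourier pair \cite{Brierley10}. The
supremum of the fidelity, over all sets of MUBs, all $N$, and all
superpositions of orders, is therefore exactly $5/9$ for $d=3$ and $13/25$ for
$d=5$.

\noindent\emph{Noiseless limits for qudits.--}
We give three families that satisfy (\ref{eq:criterion}). We call a set of
phases \emph{independent} if no nontrivial product of their integer powers
equals one. Such a product is then never a root of unity. Almost all sets of
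phases are independent.

\emph{(i) Two MUBs, when $d$ is not a prime power.} Write $d=d_1d_2$, with
coprime $d_2>d_1\geq2$, and let $\omega_r=e^{2\pi\iota/d_r}$. Take two bases
whose overlaps form the unitary matrix of Di\c{t}\u{a} \cite{Dita04},
\begin{equation}
H_{(i,a),(j,b)}=\frac1{\sqrt d}\,\omega_1^{ij}\,z_{aj}\,\omega_2^{ab},\qquad
i,j\in\mathbb{Z}_{d_1},\quad a,b\in\mathbb{Z}_{d_2},
\end{equation}
with independent phases $z_{aj}$. A symmetry permutes the rows and columns of
$H$, and reproduces $H$ up to a phase for each row and column. It therefore
preserves the cross ratio of any two rows $(i,a),(i',a')$ and any two columns
$(j,b),(j',b')$, which is
\begin{equation}
\label{eq:cross}
\omega_1^{(i-i')(j-j')}\,\omega_2^{(a-a')(b-b')}\,
\frac{z_{aj}z_{a'j'}}{z_{aj'}z_{a'j}} .
\end{equation}
If $a\neq a'$ and $j\neq j'$, this number determines $(a,a',j,j')$, up to the
exchange with $(a',a,j',j)$. So two rows with labels $a\neq a'$ are sent to
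rows with the same pair of labels. Since $d_2\geq3$, every row keeps its label
$a$, and then every column keeps its label $j$. Setting $a=a'$ in
(\ref{eq:cross}) shows that the rows are permuted by $i\mapsto i+\lambda_a$.
Setting $j=j'$ shows that the columns are permuted by $b\mapsto b+\zeta_j$. The
general cross ratio now requires
$\omega_1^{(\lambda_a-\lambda_{a'})(j-j')}
\omega_2^{(a-a')(\zeta_j-\zeta_{j'})}=1$. By coprimality both factors equal
one, so $\lambda_a$ and $\zeta_j$ are constants. A nontrivial symmetry thus
moves every vector of at least one of the bases, and is traceless.

\emph{(ii) Four MUBs, when $d=2^n$ with $n\geq2$.} Label the computational
basis by the field $\mathbb{F}_d$, with trace $\mathrm{tr}$. Let
$X^a\ket j=\ket{j+a}$ and $Z^b\ket j=(-1)^{\mathrm{tr}(bj)}\ket j$. The common
eigenbases of the maximal commuting sets $\{X^aZ^{ta}\}_a$, with
$t\in\mathbb{F}_d$, and the computational basis are MUBs
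\cite{Wootters89,Bandyopadhyay02}. Take the computational basis and those with
$t=0,1,t_0$, where $t_0$ generates the field. As for the Fourier pair, the
first two bases force every symmetry to be a Pauli operator times a permutation
$\ket j\mapsto\ket{\sigma_1(j)}$, with
$\mathrm{tr}[\sigma_1(i)\sigma_2(j)]=\mathrm{tr}(ij)$. Hence $\sigma_1$ is
additive, and the permutation conjugates $X^aZ^b$ into
$X^{\sigma_1(a)}Z^{\sigma_2(b)}$. Preserving the basis $t$ requires
$\sigma_2(ta)=t\sigma_1(a)$. For $t=1$ this gives $\sigma_2=\sigma_1$, and for
$t=t_0$ it then gives $\sigma_1(a)=ca$ with $c\in\mathbb{F}_d$. The trace
condition forces $c^2=1$, and so $c=1$. The only symmetries are the Pauli
operators, which are traceless apart from the identity.

\emph{(iii) Three bases, in every dimension.} Take the Fourier pair, together
with the image of the Fourier basis under $D=\mathrm{diag}(z_j)$, with
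independent phases $z_j$. The first basis is unbiased to the other two, which
is all that (I) and (II) need. If $U$ is a symmetry of the three bases, then
both $U$ and $D^\dagger UD$ are symmetries of the Fourier pair. The nonzero
entries of each are thus $d$th roots of unity, up to a common phase. It follows
that $(z_j/z_{\sigma_1(j)})^d$ does not depend on $j$. Multiplying over $j$
gives $(z_j/z_{\sigma_1(j)})^{d^2}=1$, so $\sigma_1$ is the identity. Hence $U$
is a power of $Z$, up to a phase, and (\ref{eq:criterion}) holds.

In all three cases, $1-F_N\leq(510\,d/N)^2$ for large $N$, and the quantum
capacity tends to $\log_2d$. In the first two, Eq.~(\ref{eq:lower}) shows that
the error is optimal up to an absolute constant.

\noindent\emph{Discussion.--}
We have found the most that superposed causal orders can recover from mutually
unbiased measurements. As the number of measurements grows, the only remaining
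obstacle is the symmetry of the bases. When all nontrivial symmetries are
traceless, the residual dependence on the input found in Ref.~\cite{Gupta19}
grows into deterministic transmission of the whole state, with the optimal
infidelity of order $d^2/N^2$. Equivalently, an eavesdropper who holds all the
records learns almost nothing, although every order in our superposition begins
with a sharp measurement of the input in the same basis.

The model assumes a noiseless control that spans many orders, and a decoder
that acts jointly on control and system. We obtain the decoder from
Eq.~(\ref{eq:BO}), and have not bounded its complexity or the threshold on $N$
in (II). The constants in Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) are not
optimized. We also do not claim that the effect is exclusive to indefinite
causal order, since other forms of coherent control can reduce noise as well
\cite{Abbott20}. Finally, for odd prime powers $d\geq7$, our noiseless example
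uses three bases of which two are not unbiased to each other. Whether some set
of MUBs satisfies (\ref{eq:criterion}) in those dimensions remains open.

\end{document}
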